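# Strongly constrained diffusions in general flows: when conditioning erases the drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larmier, Mazzolo and Zoia (J. Stat. Mech. 113208 (2019)) showed that a one-dimensional Brownian motion forgets its constant drift once its final distribution is prescribed, and asked which constraints have this effect. We give necessary and sufficient conditions for any family of steady real-analytic flows in any dimension. The constraints may involve the whole trajectory and a random horizon. Two flows can always be made indistinguishable by conditioning on an event of positive probability. Three or more can if and only if they are Doob transforms of one another by harmonic functions that are constant on a common fixed wall. Allowing also constraints of probability zero, we find the least number of auxiliary variables in the effective Langevin equation of a process that has forgotten the flow: it is the dimension of an explicit space of functions built from the flows. A multi-ends bridge in a shear flow illustrates the construction.

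## 1. Introduction

Diffusing particles are often observed only when they meet some requirement, such as reaching an absorber or arriving at a given place on time. This selection can remove all information about the flow that carried them. Krapivsky and Redner [1] found that the hitting time of an absorber, given that it is hit, has the same distribution for a flow and for its reverse, both for uniform flows on the line and for radial flows in the plane. Johnson [2] extended this first-passage duality to higher dimensions. Larmier, Mazzolo and Zoia [3] then asked which constraints make the entire conditioned process independent of the flow. Using conditioned stochastic differential equations [4], they obtained a sufficient condition for constant drifts on the line: prescribe the law of the final position.

Further sufficient conditions have since been found in one dimension, for prescribed first-passage and survival distributions [5], for the tanh drift [6], and for prescribed escape speeds [7]. A converse is known for one particular constraint, the pinning of the endpoints. Diffusions with the same bridges are Doob transforms of one another [8, 9] and are recognized by their reciprocal characteristics [10]. These results leave open what other constraints can achieve, and both [3] and [6] point to the lack of a general theory for random horizons.

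In this article the constraint is arbitrary, and we prove two classifications.

- For events of positive probability, any two flows can be identified. Three or more can be identified only by stopping on a fixed wall, and we characterize the families for which this works (Theorem 1).
- For general constraints, the least number of memory variables in the effective Langevin equation of a flow-independent process equals the *rank* of the family of flows (Theorem 2). The result of [3] is an instance of rank zero.

Section 2 sets up the problem and defines the rank. Section 3 treats events of positive probability and Section 4 treats effective Langevin equations. Section 5 works out a multi-ends bridge in a shear flow, and Section 6 concludes.

## 2. Conditioning a diffusion in a general flow

### 2.1 General setting

Let $D\subset\mathbb R^d$ be open and connected. A *flow* is a real-analytic vector field $b$ on $D$. After rescaling the diffusion parameter to one, the particle obeys
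$$dX_t=b(X_t)\,dt+dW_t,\qquad X_0=x_0, \tag{1}$$
until the time $\zeta\le\infty$ at which it leaves all compact subsets of $D$. We write $P_b$ for its law, $P$ for the driftless law, and $P^x$ for the driftless law started at $x$.

Fix a family $\mathcal B$ of flows and a reference flow $a\in\mathcal B$. Let $\tau$ be a stopping time. By Girsanov's theorem, all these laws started at $x_0$ are equivalent on the events of $\mathcal F_\tau$ contained in $\{\tau<\zeta\}$. On such events $dP_b/dP_a=\exp\ell^b_\tau$, where
$$\ell^b_t=\int_0^t(b-a)(X)\circ dX-\int_0^t(V_b-V_a)(X)\,dt',\qquad V_b=\tfrac12\left(|b|^2+\operatorname{div}b\right), \tag{2}$$
and $\circ$ denotes the Stratonovich integral.

A *constraint* consists of a stopping time $\tau$, an event $A\subset\{0<\tau<\zeta\}$ with $P(A)>0$, and an observable $S$ with values in a Polish space. Both $A$ and $S$ are determined by the path stopped at $\tau$. The constraint *erases* $\mathcal B$ if the laws $Q_s$ of the stopped path, given $A$ and $S=s$, can be chosen independently of $b\in\mathcal B$. The process conditioned to give $S$ a prescribed law $f$, namely $\int Q_s\,f(ds)$, is then independent of $b$ too.

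The main result of [3] concerns $\tau=T$ and $S=X_T$. When $S$ is constant we simply condition on $A$, as in [1], and we call the constraint *ordinary*.

The factorization criterion for sufficient statistics [11] takes the following form:
$$\text{the constraint erases }\mathcal B\iff\text{each }\ell^b_\tau\text{ is almost surely a function of }S\text{ on }A. \tag{3}$$
Indeed, a weight that depends only on $S$ cancels from the conditional laws. Conversely, if $P_a$ and $P_b$ are mixtures on $A$ of the same laws $Q_s$, their density is the ratio of the mixing measures, which is a function of $S$.

### 2.2 Rank of a family of flows

Consider a functional with analytic coefficients,
$$m_t=\int_0^t u(X)\circ dX-\int_0^t v(X)\,dt'. \tag{4}$$
Its *characteristic* is the pair $(\Omega[u],\nabla v)$, where $\Omega[u]_{pq}=\partial_pu_q-\partial_qu_p$. The characteristic of $\ell^b$ is $C(b)-C(a)$, where $C(b)=(\Omega[b],\nabla V_b)$ is the reciprocal characteristic of [10]. We define the rank
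$$r(\mathcal B)=\dim\operatorname{span}\{C(b)-C(a):b\in\mathcal B\}\in\{0,1,\dots,\infty\}. \tag{5}$$
It does not depend on the choice of $a$. It is a path-space analogue of Dynkin's rank of a statistical model [12]; see also [13].

We assume throughout that every curl-free field in the span of the differences $b-a$ is a gradient. This holds whenever $D$ is simply connected or the flows are gradients. A linear combination of the $\ell^b$ with zero characteristic then has $u=\nabla\chi$ and $v$ equal to a constant $\lambda$, so it reduces to
$$\chi(X_t)-\chi(x_0)-\lambda t. \tag{6}$$

**Lemma 1.** *Let $a,b_1,b_2$ be distinct and suppose that $\ell^{b_2}-\kappa\ell^{b_1}$ has the form (6). If $\chi$ is constant, then $\lambda\ne0$.*

*Proof.* If $\chi$ is constant, then $b_2-a=\kappa(b_1-a)$, and
$$\lambda=V_{b_2}-V_a-\kappa(V_{b_1}-V_a)=\tfrac12\kappa(\kappa-1)|b_1-a|^2 .$$
Since the flows are distinct, $\kappa\notin\{0,1\}$ and $b_1-a\not\equiv0$. ∎

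We shall also use an elementary fact.

**(Z)** *The zero set of a nonzero analytic function on a connected analytic manifold is covered by countably many connected analytic hypersurfaces.*

To see this, note that at each zero some partial derivative of the function, possibly of order zero, vanishes and has nonzero gradient.

### 2.3 Transition density

We use Hörmander's theorem in the form given by Ichihara and Kunita [14]. Consider the generator $\frac12\sum_{p\geq1}\mathcal D_p^2+\mathcal D_0$, built from smooth vector fields. Suppose that the $\mathcal D_p$ with $p\ge1$, together with their iterated brackets with $\mathcal D_0,\mathcal D_1,\dots$, span the tangent space everywhere. Then the diffusion, killed at its lifetime, has a transition density $p_t(z,z')$ that is smooth in $(t,z,z')$ for $t>0$.

**Lemma 2.** *Let $Y=(Y^1,\dots,Y^n)$ be functionals of the form (4) with linearly independent characteristics. For any flow $a$, the process $Z=(X,Y)$ has a smooth transition density on $D\times\mathbb R^n$ under $P_a$.*

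*Proof.* Let $(u_j,v_j)$ be the coefficients of $Y^j$. The vector fields are
$$\mathcal D_p=\partial_{x_p}+\sum_ju_{j,p}\,\partial_{y_j},\qquad \mathcal D_0=\sum_pa_p\mathcal D_p-\sum_jv_j\,\partial_{y_j}. \tag{7}$$
We have $[\mathcal D_p,\mathcal D_q]=\sum_j\Omega[u_j]_{pq}\partial_{y_j}$. Up to multiples of these fields and of the $\mathcal D_q$, the bracket $[\mathcal D_p,\mathcal D_0]$ equals $-\sum_j\partial_pv_j\,\partial_{y_j}$. Further brackets with the $\mathcal D_q$ differentiate these coefficients in $x$.

If the resulting vectors failed to span the $y$-directions at some point, a nontrivial combination of the characteristics would have zero Taylor series there. By analyticity it would vanish on $D$, contrary to the hypothesis. The $\mathcal D_p$ supply the $x$-directions. ∎

## 3. Diffusion conditioned on an event of positive probability

### 3.1 Two flows

By (3), an ordinary constraint erases $\mathcal B$ exactly when every $\ell^b_\tau$ is constant on $A$. For two distinct flows $a,b$ this is easy to arrange. The continuous process $\ell^b$ has nonzero quadratic variation, so it reaches some level $c\neq0$ before $\zeta$ with positive probability. We stop it there and take $A=\{\tau<\zeta\}$. This is the principle of Wald's sequential test [15], which also underlies first-passage symmetries of entropy production [16].

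With three flows, the planar process $(\ell^{b_1},\ell^{b_2})$ has to hit a prescribed point. Two is the critical dimension for this question, and the process may be degenerate: on the line it is driven by a single noise. The next lemma deals with both difficulties.

### 3.2 Size of the set visited by the likelihood

By a *graph* we mean a set $\Sigma=\{(t,x):x_p=g(t,x')\}$, where $x'$ denotes the other coordinates and $g$ is smooth with bounded first and second derivatives. We use two classical facts: a planar Brownian path has zero area, and it almost surely misses any given point other than its starting point [17].

**Lemma 3.** *Let $m$ be a vector of functionals (4). For every $x\in D$, the following hold $P^x$-almost surely.*

*(a) If $m$ has two components, the set $\{m_t:t<\zeta\}$ has zero area.*

*(b) If $m$ is real and $\Sigma$ is a graph, the set $\{m_t:0<t<\zeta,\ (t,X_t)\in\Sigma\}$ has zero length.*

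*Proof.* By exhausting $D$ with compact sets, we may assume that $D=\mathbb R^d$ and, in Itô form, $dm=u(X)\,dX+w(X)\,dt$ with $u,w$ smooth and compactly supported.

Take any starting points $x_n$ and any $\delta_n\to0$. Realize the corresponding motions as $x_n+\sqrt{\delta_n}\,B_{t/\delta_n}$, with one standard Brownian motion $B$. Along a subsequence, $u(x_n)\to U$. The Burkholder–Davis–Gundy inequality gives
$$\sup_{t\le1}\left|\delta_n^{-1/2}m_{\delta_nt}-UB_t\right|\to0 \tag{8}$$
in $L^4$, and hence almost surely along a further subsequence.

(a) The compact set $UB[0,1]$ has zero area, whatever the rank of $U$. By (8), the rescaled ranges eventually lie in any neighbourhood of it, so their areas tend to zero. These areas are bounded in $L^2$, so their means also tend to zero. The sequences were arbitrary, and therefore
$$\sup_xE^x\left[\operatorname{area}\,m[0,\delta]\right]=o(\delta).$$
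By the Markov property, the mean area of $m[0,N]$ is at most $\lceil N/\delta\rceil\,o(\delta)$. Let $\delta\to0$.

(b) Put $\rho(t,x)=x_p-g(t,x')$, and let the $n$-th motion start at $(t_n,x_n)\in\Sigma$. Along a subsequence, $\nabla_x\rho(t_n,x_n)\to\nu$ with $|\nu|\ge1$, and
$$\delta_n^{-1/2}\rho\left(t_n+\delta_nt,\;x_n+\sqrt{\delta_n}B_t\right)\to\nu\cdot B_t$$
uniformly on $[0,1]$. The rescaled values taken by $m$ on $\Sigma$ therefore eventually lie in any neighbourhood of the compact set
$$K=\{UB_t:\ t\le1,\ \nu\cdot B_t=0\}.$$
If $U$ is a multiple of $\nu$, then $K=\{0\}$. Otherwise $(UB,\nu\cdot B)$ is an invertible linear image of a planar Brownian motion. It misses each point $(y,0)$ with $y\neq0$ almost surely, so $K$ has zero length by Fubini's theorem. As in (a), the values taken by $m$ on $\Sigma$ within time $\delta$ of a visit to $\Sigma$ have mean length $o(\sqrt\delta)$, uniformly in the point visited.

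A visit to $\Sigma$ during $[t,t+\delta]$ requires
$$|\rho(t,X_t)|\le C\Big(\delta+\sup_{t'\le\delta}|X_{t+t'}-X_t|\Big).$$
The two sides are independent. Conditioning on the coordinates $X'_t$ shows that $\rho(t,X_t)$ has a density bounded by $(2\pi t)^{-1/2}$. For $\delta\le1$, the visit thus has probability at most $C'\sqrt{\delta/t}$.

Cut $[1/N,N]$ into intervals of length $\delta$, and apply the strong Markov property at the first visit in each. The mean length of the set in (b), restricted to these times, is at most
$$\lceil N/\delta\rceil\cdot C'\sqrt{N\delta}\cdot o(\sqrt\delta).$$
Let $\delta\to0$ and then $N\to\infty$. ∎

### 3.3 Three or more flows

Suppose that $\mathcal B$ has at least three elements and is erased by an ordinary constraint. Choose distinct $a,b_1,b_2\in\mathcal B$ and write $\ell^i=\ell^{b_i}$. By (3), there is a point $c$ such that $(\ell^1_\tau,\ell^2_\tau)=c$ almost surely on $A$. We pass from null sets to the avoidance of points as in the classical argument for planar Brownian motion [17].

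**Step 1: the three flows cannot have rank two.** In rank two, Lemma 2 gives a density $q_\varepsilon(x,y)$ for $(X_\varepsilon,\ell_\varepsilon)$ under $P$, where $\ell=(\ell^1,\ell^2)$. By the Markov property,
$$P\big(\ell_t=c\text{ for some }t\in(\varepsilon,\zeta)\big)\le\int q_\varepsilon(x,y)\,P^x\big(c-y\in\ell[0,\zeta)\big)\,dx\,dy. \tag{9}$$
By Lemma 3(a), for each $x$ the last probability vanishes for almost every $y$. Hence the right side of (9) is zero for every $\varepsilon>0$. This contradicts $P(A)>0$, because $\tau>0$ on $A$.

**Step 2: they cannot have rank one.** In rank one we may label the flows so that $\ell^1$ has nonzero characteristic and $\ell^2-\kappa\ell^1$ has the form (6) for some $\kappa$. Then $\chi(X_\tau)-\lambda\tau$ equals a constant $c'$ on $A$.

If $\chi$ is constant, Lemma 1 gives $\lambda\ne0$, so $\tau$ equals a fixed time $T$ on $A$. This is impossible, since $\ell^1_T$ has a density by Lemma 2.

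If $\chi$ is not constant, the set $\{(t,x):\chi(x)-\lambda t=c'\}$ is covered by countably many graphs. Where $\nabla\chi\ne0$, this follows from the implicit function theorem. At the other points it follows from (Z), applied to a nonzero $\partial_p\chi$.

For each of these graphs, repeat (9) with the density of $(X_\varepsilon,\ell^1_\varepsilon)$, and with Lemma 3(b) in place of Lemma 3(a). Almost surely, $\ell^1$ never equals $c_1$ at a positive time at which $(t,X_t)$ is on the graph. This again contradicts $P(A)>0$.

Since the triple was arbitrary, $r(\mathcal B)=0$. Thus, for every $b\in\mathcal B$,
$$\ell^b_t=\psi_b(X_t)-\psi_b(x_0)-\lambda_bt,\qquad\nabla\psi_b=b-a,\qquad\lambda_b=V_b-V_a. \tag{10}$$

**Step 3: every $\lambda_b$ vanishes.** Suppose that $\lambda_{b_1}\ne0$, and set $\kappa=\lambda_{b_2}/\lambda_{b_1}$. By Lemma 1, the function $\chi=\psi_{b_2}-\kappa\psi_{b_1}$ is not constant. On $A$, $\chi(X_\tau)$ equals a constant $c'$.

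By (Z) and Lemma 3(b), the set
$$R=\{\ell^1_t:\ 0<t<\zeta,\ \chi(X_t)=c'\}$$
has zero length $P^x$-almost surely, for every $x$. With $q_\varepsilon$ now denoting the density of $X_\varepsilon$,
$$P(A,\ \tau>\varepsilon)\le\int q_\varepsilon(x)\,P^x\big(c_1-\psi_{b_1}(x)+\psi_{b_1}(x_0)+\lambda_{b_1}\varepsilon\in R\big)\,dx .$$
For each $x$ the integrand vanishes for almost every $\varepsilon$, because $\lambda_{b_1}\ne0$. By Fubini's theorem the integral vanishes for almost every $\varepsilon$, which gives $P(A)=0$, a contradiction.

Setting $h_b=e^{\psi_b}$, we obtain
$$b=a+\nabla\log h_b,\qquad\left(\tfrac12\Delta+a\cdot\nabla\right)h_b=(V_b-V_a)h_b=0. \tag{11}$$
Conversely, (11) implies $\ell^b_t=\log\left[h_b(X_t)/h_b(x_0)\right]$.

**Step 4: the $h_b$ are constant on a common wall.** A *wall* is a nonempty connected piece of analytic hypersurface in $D$; for $d=1$ it is a point.

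Each $h_b(X_\tau)$ equals a constant $k_b$ on $A$. By (Z), applied to $h_{b_1}-k_{b_1}$, there is a wall $\Sigma$ with $P(A,\ X_\tau\in\Sigma)>0$. Suppose that some $h_b-k_b$ does not vanish identically on $\Sigma$. For $d=1$ this is already absurd. For $d\ge2$, applying (Z) on $\Sigma$ shows that with positive probability $X_\tau$ lies in a countable union of submanifolds of codimension two. Brownian motion does not hit such sets at positive times [18]. Hence every $h_b$ is constant on $\Sigma$.

**Sufficiency.** Assume (11), with all $h_b$ constant on a wall. Let $K$ be a compact piece of the wall with nonempty relative interior, and let $\tau$ be the first visit to $K$ after time 1. The event $A=\{\tau<\zeta\}$ has positive probability, because Brownian motion can follow closely a curve in $D$ that crosses the wall through the interior of $K$. Every $\ell^b_\tau$ is constant on $A$, so (3) applies.

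We have proved the following result.

**Theorem 1.** *Any two flows are erased by some ordinary constraint. A family $\mathcal B$ of three or more flows is erased by some ordinary constraint if and only if both of the following hold:*

1. *each $b\in\mathcal B$ equals $a+\nabla\log h_b$, where $h_b>0$ and $(\frac12\Delta+a\cdot\nabla)h_b=0$;*
2. *there is a wall on which all the $h_b$ are constant.*

*In that case, the ordinary constraints that erase $\mathcal B$ are exactly those for which every $h_b(X_\tau)$ is almost surely constant on $A$.*

Some examples show the scope of the theorem.

(i) **Uniform flows.** For constant $a,b$, the stopping rule of Section 3.1 is the first passage to a hyperplane moving with velocity $(a+b)/2$. For $b=-a$ it gives the duality of [1]. Three uniform flows can never be erased by an ordinary constraint, in any dimension. Indeed, condition 1 puts them on a sphere $|b|=|a|$, and condition 2 puts them on a line.

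(ii) **One dimension.** Condition 2 is automatic. Three or more flows can therefore be erased by an ordinary constraint exactly when they share the function $b^2+b'$. On $\mathbb R$, the largest such family containing $\pm\mu$ consists of $\pm\mu$ and the flows $\mu\tanh(\mu x+c)$. The formulas of [6] show that first passage identifies these flows. Theorem 1 shows that no stopping rule can add another one.

(iii) **Radial flows.** For $b=qx/|x|^d$ on $\mathbb R^d\setminus\{0\}$ with $d\ge2$, we have $V_b=\frac12q^2|x|^{2-2d}$. Hitting a centred sphere identifies $q$ with $-q$, in agreement with [1, 2]. No ordinary constraint identifies three values of $q$.

(iv) **Analyticity cannot be replaced by smoothness.** On $\mathbb R$, take $x_0=0$ and $a=0$. Let $b_1$ and $b_2$ be smooth bumps supported in $[-1,1]$ and $[2,3]$. Stop when $\ell^{b_1}$ reaches a suitable nonzero level, and condition on this happening before $X$ reaches 2. This erases three flows that violate condition 1.

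### 3.4 Conditioning on the entire trajectory

Events such as eternal survival have horizon $\zeta$, and were not covered above. They cannot erase a family of positive rank, even one with two elements.

**Proposition.** *Let $A$ depend on the whole path up to $\zeta$ and have positive probability under $P_a$ and $P_b$. If $P_a(\cdot\mid A)=P_b(\cdot\mid A)$, then $C(a)=C(b)$.*

*Proof.* Let $Q$ be the common conditional law, and let $\tau_n\uparrow\zeta$ be the exit times of relatively compact open sets exhausting $D$. Computing the density of $Q$ on $\mathcal F_{\tau_n}$ in two ways gives
$$e^{\ell^b_{\tau_n}}\,\frac{P_b(A\mid\mathcal F_{\tau_n})}{P_b(A)}=\frac{P_a(A\mid\mathcal F_{\tau_n})}{P_a(A)} .$$
By Lévy's zero–one law, both conditional probabilities tend to one $Q$-almost surely. Thus $\ell^b_{\tau_n}$ converges to a fixed constant with positive $P_a$-probability.

On $\{\varepsilon<\zeta\}$, this limit is $\ell^b_\varepsilon$ plus a functional of the path after time $\varepsilon$. If $C(a)\neq C(b)$, then $(X_\varepsilon,\ell^b_\varepsilon)$ has a density by Lemma 2. The Markov property then shows that the limit has no atom on $\{\varepsilon<\zeta\}$. Letting $\varepsilon\to0$ gives a contradiction. ∎

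## 4. Effective Langevin equation for a process that has forgotten the flow

### 4.1 Memory variables

We now allow any observable $S$, so the condition $S=s$ may have probability zero. We say that a law on stopped paths has *$k$ memory variables* if it is the law of $(X_t)_{t<\tau}$ for a system
$$dX_t=\alpha(t,X_t,Y_t)\,dt+dW_t,\qquad dY_t=\beta(t,X_t,Y_t)\,dt+\Gamma(t,X_t,Y_t)\,dX_t, \tag{12}$$
with $Y_t\in\mathbb R^k$ and $(X_0,Y_0)=(x_0,0)$.

The coefficients are smooth on a relatively open set $O\subset[0,\infty)\times D\times\mathbb R^k$ containing $(0,x_0,0)$, and may blow up at its boundary. The horizon $\tau$ is the time at which $(t,X_t,Y_t)$ leaves all compact subsets of $O$. The Brownian bridge and the first-passage bridge of [3] have $k=0$.

We say that $\mathcal B$ can be *erased with $k$ memory variables* if some constraint erases it and almost every $Q_s$ has $k$ memory variables. The coefficients and the set $O$ may depend on $s$.

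### 4.2 Construction of the conditioned process

Suppose that $r=r(\mathcal B)$ is finite. Choose $b_1,\dots,b_r$ such that the $C(b_j)-C(a)$ form a basis of the space in (5), and set $Y^j=\ell^{b_j}$. By (6), every $b\in\mathcal B$ satisfies
$$\ell^b_t=\kappa_b\cdot Y_t+\chi_b(X_t)-\chi_b(x_0)-\lambda_bt$$
for some $\kappa_b\in\mathbb R^r$, some function $\chi_b$ and some constant $\lambda_b$. By (3), the constraint $\tau=T$, $A=\{T<\zeta\}$, $S=Z_T=(X_T,Y_T)$ erases $\mathcal B$.

Let $p$ be the density of Lemma 2 under $P_a$, let $z_0=(x_0,0)$, and put
$$H_s(t,z)=\frac{p_{T-t}(z,s)}{p_T(z_0,s)} .$$
By the Markov property, for almost every $s$ under the law of $S$, the law $Q_s$ has density $H_s(t,Z_t)\mathbf 1_{\{t<\zeta\}}$ with respect to $P_a$ on $\mathcal F_t$, for $t<T$. Under $Q_s$ this density process does not vanish, so $(t,Z_t)$ stays in $O=\{t<T,\ H_s>0\}$ until time $T$.

Girsanov's theorem, applied up to the exit times of compact subsets of $O$, gives
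$$\boxed{\begin{aligned}dX_t&=\left[a(X_t)+\mathcal D\log H(t,Z_t)\right]dt+dW_t,\\ dY^j_t&=(b_j-a)(X_t)\cdot dX_t-\tfrac12\left(|b_j|^2-|a|^2\right)(X_t)\,dt .\end{aligned}} \tag{13}$$
Here $H=H_s$, and $\mathcal D=(\mathcal D_1,\dots,\mathcal D_d)$ is given by (7) with $u_j=b_j-a$. This is a system of the form (12) with $k=r$.

Now let $f$ be a law carried by a compact set of such values $s$, all with $p_T(z_0,s)>0$. The same argument shows that $\int Q_s\,f(ds)$ obeys (13) with $H=\int H_s\,f(ds)$. A finite sum of point masses gives a multi-ends bridge. For constant flows on the line, $r=0$ and we recover the equation of [3].

### 4.3 No constraint needs less memory

Let $\ell=(\ell^{b_1},\dots,\ell^{b_n})$ have linearly independent characteristics, with coefficients $(u_j,v_j)$. Suppose that a constraint erases $\mathcal B$, and that $Q_s$ has $k$ memory variables for a set of values $s$ of positive measure. We show that $k\ge n$. The argument uses variations of the path, an idea that has also served to exclude finite-dimensional filters [19].

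**Step 1: the likelihood is a function of the memory.** Define $\ell$ pathwise as the almost sure, locally uniform limit of its dyadic Riemann sums. By (3), we can fix $s$ such that $Q_s$ obeys (12) and, $Q_s$-almost surely, $\ell$ is continuous on $[0,\tau]$ and $\ell_\tau$ equals a constant $c$.

On $\{t_0<\tau\}$, the increment $\ell_\tau-\ell_{t_0}$ is a functional of the path after $t_0$. By the Markov property of (12), its conditional law given the past depends only on $(X_{t_0},Y_{t_0})$. It also equals $c-\ell_{t_0}$, which is determined by the past. Hence there is a measurable function $F$ with
$$\ell_{t_0}=F(X_{t_0},Y_{t_0})\qquad Q_s\text{-almost surely on }\{t_0<\tau\}. \tag{14}$$

Choose $\delta>0$ such that $O$ contains the closed box $\{t\le\delta,\ |x-x_0|\le\delta,\ |y|\le\delta\}$. Modify all coefficients outside the box so that they are smooth and compactly supported. The second equation of (12) then defines $Y$ as a functional of $X$ under Wiener measure.

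For small $t_0<\delta$, the event
$$E=\left\{\sup_{t\le t_0}|X_t-x_0|<\delta,\ \sup_{t\le t_0}|Y_t|<\delta\right\}$$
has positive Wiener measure. On $E$, Girsanov's theorem makes $Q_s$ equivalent to Wiener measure up to time $t_0$. So (14) holds almost surely on $E$ for Wiener measure, which we use from now on.

**Step 2: variations of the path move $\ell_{t_0}$ in all directions.** Let $g_1,g_2,\dots$ enumerate the functions $\sin(\pi mt/t_0)\,e_p$, for $m\ge1$ and $1\le p\le d$. For $\theta\in\mathbb R^N$, set $X^\theta=X+\sum_{i\le N}\theta_ig_i$. These paths all have the same endpoint at time $t_0$.

Let $Y^\theta$ and $\ell^\theta$ be the functionals driven by $X^\theta$. Solutions of stochastic differential equations with smooth coefficients depend smoothly on parameters [20]. These functionals therefore have versions that are continuous in $(t,\theta)$ and smooth in $\theta$ near $0$. Differentiating (4) and integrating by parts gives, on $E$,
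$$\frac{\partial\ell^{\theta,j}_{t_0}}{\partial\theta_i}\bigg|_{\theta=0}=-\int_0^{t_0}\dot g_i\cdot M^j_t\,dt,\qquad M^j_t=\int_0^t\Big[\Omega[u_j](X)\circ dX-\nabla v_j(X)\,dt'\Big]. \tag{15}$$
We claim that, almost surely on $E$, this matrix has rank $n$ for $N$ large enough.

First we note a property of any finite-dimensional space of analytic functions on $D$, possibly vector-valued: almost surely on $E$, no nonzero element vanishes along $X[0,t_0]$. Indeed, for a basis $\phi_1,\dots,\phi_L$, the determinant
$$\det\Big(\sum_{i\le L}\phi_j(x_i)\cdot\phi_{j'}(x_i)\Big)_{j,j'}$$
is a nonzero analytic function on $D^L$, and $(X_{t_0/L},X_{2t_0/L},\dots,X_{t_0})$ has a density.

Now suppose that the rank in (15) is below $n$ for every $N$. The left null spaces decrease with $N$, so they contain a common vector $\xi\ne0$, which may be random. The cosines $\dot g_i$ are complete modulo constants, and $M^j_0=0$. Hence $\sum_j\xi_jM^j\equiv0$ on $[0,t_0]$.

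Taking quadratic variations, which can be done for all $\xi$ at once by bilinearity, shows that $\sum_j\xi_j\Omega[u_j]$ vanishes along the path. By the property above, it vanishes on $D$. On the deterministic subspace of vectors $\xi$ for which this holds, the stochastic integrals in (15) cancel simultaneously. So $\sum_j\xi_j\nabla v_j$ also vanishes along the path, and hence on $D$. This contradicts the independence of the characteristics and proves the claim.

**Step 3: counting dimensions.** By the Cameron–Martin theorem, for each fixed $\theta$ the relation (14) holds almost surely for $X^\theta$ on the event $\{X^\theta\in E\}$. By Fubini's theorem and Step 2, we can fix a path in $E$, an integer $N$ and a neighbourhood $\Theta$ of $0$ in $\mathbb R^N$ such that:

- the map $\theta\mapsto\ell^\theta_{t_0}$ has rank $n$ throughout $\Theta$;
- $\ell^\theta_{t_0}=F(X_{t_0},Y^\theta_{t_0})$ for almost every $\theta\in\Theta$.

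On the nonempty open subset of $\Theta$ where $\theta\mapsto Y^\theta_{t_0}$ has its maximal rank $k'\le k$, that rank is constant. There are then local coordinates $(\theta',\theta'')$, with $\theta'\in\mathbb R^{k'}$, in which $Y^\theta_{t_0}$ depends only on $\theta'$.

Thus $\ell^\theta_{t_0}$ agrees almost everywhere with a function of $\theta'$. Being continuous, it does not depend on $\theta''$. Its rank is at most $k'$, and so $n\le k$.

Since $n$ can be any integer not exceeding $r(\mathcal B)$, Sections 4.2 and 4.3 give our second result.

**Theorem 2.** *A family of flows $\mathcal B$ can be erased with $k$ memory variables if and only if $k\ge r(\mathcal B)$. The lower bound holds for every observable and for every horizon, fixed or random. When the rank is finite, it is attained by (13).*

The count refers to the pinned laws $Q_s$. A particular mixture of them, such as the unconditioned process, may need less memory. Here are the ranks of some natural families.

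(i) **No memory.** Memoryless erasure is possible exactly when all flows have the same vorticity and the functions $|b|^2+\operatorname{div}b$ differ by constants. Prescribing the final position, as in [3], then suffices. No other constraint enlarges this class.

(ii) **A uniform wind added to a background flow.** For $\mathcal B=\{a+c:c\in\mathbb R^d\}$, we have $V_{a+c}-V_a=a\cdot c+|c|^2/2$. The rank is the dimension of the span of the components of $a$, modulo constants. The wind can be erased without memory only if the background is itself uniform.

(iii) **Affine flows.** For the family of all $b=Mx+c$ on $\mathbb R^d$, the characteristics span all constant antisymmetric matrices and, independently, all gradients of quadratic polynomials. The rank is $d^2+d$.

(iv) **Polynomial flows on the line.** For degree at most $n$, the functions $b^2+b'$ span all polynomials of degree at most $2n$. This family has $n+1$ parameters and needs exactly $2n$ memory variables.

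(v) **Infinite rank.** For $b=\sin(\omega x)$ with $\omega=3^j$, the functions $V_b$ involve disjoint sets of nonzero frequencies. The one-parameter family $\{\sin(\omega x):\omega>0\}$ therefore cannot be erased with any finite memory.

## 5. Multi-ends bridge in a shear flow

Let $D=\mathbb R^2$ and $x_0=0$. Consider the flows $b=(\gamma x_2+c_1,\ c_2)$, where the shear rate $\gamma\ne0$ is fixed and the wind $c$ is arbitrary. This family has rank one. With $a=(\gamma x_2,0)$ and $Y_t=\int_0^tX_2\,dt'$,
$$\ell^b_t=c\cdot X_t-\gamma c_1Y_t-\tfrac12|c|^2t .$$
Prescribing $(X_T,Y_T)$ therefore erases the wind.

Under $P_a$, the processes $X_2$ and $X_1-\gamma Y$ are independent Brownian motions. Given the endpoints of $X_2$ over a time $u$, the increment of $Y$ is Gaussian with variance $u^3/12$. For $z=(x_1,x_2,y)$ and $s=(\xi_1,\xi_2,\eta)$, this gives
$$p_u(z,s)=\frac{\sqrt{12}}{(2\pi)^{3/2}u^{5/2}}\exp\left\{-\frac{[\xi_1-x_1-\gamma(\eta-y)]^2}{2u}-\frac{(\xi_2-x_2)^2}{2u}-\frac{6\left[\eta-y-\frac u2(x_2+\xi_2)\right]^2}{u^3}\right\}.$$

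The process pinned at $s$ has drift $a+\nabla_x\log p_{T-t}(z,s)$, that is,
$$\alpha_s(t,z)=\left(\gamma x_2+\frac{\xi_1-x_1-\gamma(\eta-y)}{T-t},\ \ \frac{6(\eta-y)}{(T-t)^2}-\frac{4x_2+2\xi_2}{T-t}\right).$$
The second component is the drift of a Brownian bridge with prescribed area; compare [21].

For ends $s_1,\dots,s_m$ with probabilities $f_1,\dots,f_m$, the conditioned process obeys
$$dX_t=\sum_iw_i(t,Z_t)\,\alpha_{s_i}(t,Z_t)\,dt+dW_t,\qquad dY_t=X_{2,t}\,dt,$$
where
$$w_i(t,z)=\frac{f_i\,p_{T-t}(z,s_i)/p_T(0,s_i)}{\sum_jf_j\,p_{T-t}(z,s_j)/p_T(0,s_j)} .$$
By Bayes' rule, $w_i$ is the conditional probability of finishing at $s_i$. The wind appears nowhere in these equations.

By Theorem 2, no constraint that erases the wind can dispense with the single memory variable, however small $\gamma\neq0$ is. By Theorem 1, no ordinary constraint can erase three different winds.

## 6. Conclusions

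For steady analytic flows, the question raised in [3] has an exact answer in two forms. Events of positive probability can identify any two flows, but they identify three or more only through harmonic Doob transforms and a fixed wall. Among all constraints, the least memory needed by a flow-independent Langevin equation is the rank (5).

Throughout, independence of the flow refers to the law of the stopped trajectory. Equality of the hitting-time distributions alone is a weaker property, which we have not classified. Time-dependent flows and position-dependent diffusivity also remain to be treated.

## References

1. P. L. Krapivsky and S. Redner, First-passage duality, *J. Stat. Mech.* (2018) 093208.
2. M. Johnson, First-passage duality in $d>2$ dimensions, arXiv:2310.14889.
3. C. Larmier, A. Mazzolo and A. Zoia, Strongly constrained stochastic processes: the multi-ends Brownian bridge, *J. Stat. Mech.* (2019) 113208; arXiv:1909.12522.
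4. F. Baudoin, Conditioned stochastic differential equations: theory, examples and application to finance, *Stochastic Process. Appl.* **100** (2002) 109.
5. C. Monthus and A. Mazzolo, Conditioned diffusion processes with an absorbing boundary condition for finite or infinite horizon, arXiv:2202.12047.
6. K. François-Élie and A. Mazzolo, Conditioning the tanh-drift process on first-passage times: exact drifts, bridges, and process equivalences, arXiv:2603.26247.
7. K. François-Élie and A. Mazzolo, Beyond first-passage times: escape speeds, entropy selection and classification for Brownian motion, arXiv:2612.36728.
8. I. Benjamini and S. Lee, Conditioned diffusions which are Brownian bridges, *J. Theor. Probab.* **10** (1997) 733.
9. P. J. Fitzsimmons, Markov processes with identical bridges, *Electron. J. Probab.* **3** (1998); arXiv:math/9803049.
10. J. M. C. Clark, A local characterization of reciprocal diffusions, in *Applied Stochastic Analysis*, Gordon and Breach, 1991.
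11. P. R. Halmos and L. J. Savage, Application of the Radon–Nikodym theorem to the theory of sufficient statistics, *Ann. Math. Statist.* **20** (1949) 225.
12. E. B. Dynkin, Necessary and sufficient statistics for a family of probability distributions, *Uspekhi Mat. Nauk* **6** (1951) 68.
13. U. Küchler and M. Sørensen, *Exponential Families of Stochastic Processes*, Springer, 1997.
14. K. Ichihara and H. Kunita, A classification of the second order degenerate elliptic operators and its probabilistic characterization, *Z. Wahrsch. Verw. Gebiete* **30** (1974) 235; supplements and corrections, **39** (1977) 81.
15. A. Wald, *Sequential Analysis*, Wiley, 1947.
16. I. Neri, É. Roldán and F. Jülicher, Statistics of infima and stopping times of entropy production and applications to active molecular processes, *Phys. Rev. X* **7** (2017) 011019.
17. P. Mörters and Y. Peres, *Brownian Motion*, Cambridge University Press, 2010, Chapter 2.
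18. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
19. D. Ocone, Probability densities for conditional statistics in the cubic sensor problem, *Math. Control Signals Systems* **1** (1988) 183.
20. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990, Chapter 4.
21. A. Mazzolo, Constrained Brownian processes and constrained Brownian bridges, *J. Stat. Mech.* (2017) 023203.
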